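# Wecken theorems in all codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two maps between manifolds of arbitrary dimensions, Koschorke's strong Nielsen number is a lower bound for the number of components of the coincidence set. We prove that it is always the exact minimum once domain and target are multiplied by a circle. We also prove that it vanishes only when the underlying bordism invariant does, which answers a question of Koschorke. We then ask for which closed targets the circle is superfluous, whatever the domain. This is so for spheres and for the real, complex and quaternionic projective planes. It is so for no other closed manifold, except possibly for 8-manifolds with the cohomology ring of the quaternionic projective plane.

## 1. Introduction

In dimensions at least three, Wecken's theorem identifies the Nielsen number of a selfmap of a closed manifold with the least number of fixed points in its homotopy class. We study what remains of this theorem for coincidences when the domain has arbitrary dimension.

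Let $M$ be a closed connected smooth $m$-manifold and $N$ a connected smooth $n$-manifold without boundary, $n\ge2$. A pair of maps $f_1,f_2\colon M\to N$ is regarded as one map $f\colon M\to N\times N$. Its coincidence set is the preimage of the diagonal,
$$C(f)=f^{-1}(\Delta).\tag{1.1}$$
Let $\mathrm{MCC}(f)$ be the least number of pathcomponents of $C(f')$ for $f'$ homotopic to $f$. The pair is *loose* if $\mathrm{MCC}(f)=0$.

**Definition 1.2** (Koschorke [K2]). Let $E(f)$ be the space of pairs $(x,\theta)$, where $x\in M$ and $\theta$ is a path from $f_1(x)$ to $f_2(x)$. Its pathcomponents are called *classes*. A coincidence point, together with the constant path, determines a class. For a set $S$ of classes, let $C_S(f)$ be the corresponding open and closed part of $C(f)$.

If $f$ is smooth and transverse to $\Delta$, then $C_S(f)$ is a submanifold of $M$. It comes with a lifting to $E(f)$ and an isomorphism of its normal bundle with $f_1^*TN$. Let $\omega^\#_S(f)$ be the class of these data up to bordisms *embedded in* $M\times I$. If $S$ contains all classes we write $\omega^\#(f)$.

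A class $A$ is *essential* if $\omega_A^\#(f)\neq0$. The *strong Nielsen number* $\mathrm N^\#(f)$ is the number of essential classes.

This number is a homotopy invariant, and $\mathrm N^\#(f)\le\mathrm{MCC}(f)$. Equality is known for $m<2n-2$ [K1], for maps between spheres [K2], and for some other special pairs of manifolds (see the survey [K5]). It fails for certain maps $S^{11}\to\mathbb{RP}^6$ [K3], and further failures are tied to the Kervaire invariant [KR]. Koschorke asked the following.

**Question 1.3** ([K3], 1.13).

(a) Does $\mathrm N^\#(f)=0$ imply $\omega^\#(f)=0$? In other words, can nullbordisms of the separate classes be replaced by disjoint ones?

(b) When is $\mathrm{MCC}(f)=\mathrm N^\#(f)$?

Part (a) is answered for $M=S^m$ in [K4], 1.30, by means of the addition in homotopy groups. For other domains it is left open there.

Our first result is a Wecken theorem with no restriction on the dimensions, the manifolds or the maps. Put $S^1=\mathbb R/\mathbb Z$ and consider the pair
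$$\hat f=(f_1\times\mathrm{id},\ f_2\times0)$$
of maps from $M\times S^1$ to $N\times S^1$. Its coincidence set is $C(f)\times\{0\}$.

**Theorem 1.4.** *For every pair $f$ we have $\mathrm{MCC}(\hat f)=\mathrm N^\#(f)$.*

Thus $\mathrm N^\#$ is itself a minimum number. The next result settles question 1.3 (a).

**Theorem 1.5.** *For every pair $f$ the following conditions are equivalent:*

(i) $\mathrm N^\#(f)=0$;

(ii) $\omega^\#(f)=0$;

(iii) *there is a homotopy $H$ starting at $f$ such that no connected subset of $C(H)\subset M\times I$ meets both $M\times\{0\}$ and $M\times\{1\}$;*

(iv) *$\hat f$ is loose.*

So a nonzero strong Nielsen number forces a continuum of coincidences through every homotopy, as in Browder's continuation theorem [Bw], and nothing weaker does.

We turn to question 1.3 (b). Call $N$ a *Wecken target* if $\mathrm{MCC}(f)=\mathrm N^\#(f)$ for all $M$, of all dimensions, and all $f$.

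**Theorem 1.6.** *Let $N$ be closed.*

(a) *If $N$ is homeomorphic to $S^n$, $\mathbb{RP}^2$, $\mathbb{CP}^2$ or $\mathbb{HP}^2$, then $N$ is a Wecken target.*

(b) *Assume merely that every pair of maps into $N$ with $\mathrm N^\#=0$ is loose. Then $N$ is homeomorphic to $S^n$, $\mathbb{RP}^2$ or $\mathbb{CP}^2$, or else $N$ is a simply connected $8$-manifold with the integral cohomology ring of $\mathbb{HP}^2$.*

**Corollary 1.7.** *A closed manifold of dimension $n\neq2,4,8$ is a Wecken target if and only if it is a homotopy sphere.*

**Example 1.8.** The equality $\mathrm{MCC}=\mathrm N^\#$ fails for suitable maps into each torus $T^n$, each lens space other than a sphere, each compact connected Lie group of dimension at least two other than $S^3$, and the Cayley plane. Among the real, complex and quaternionic projective spaces it holds exactly for the lines and the planes.

One family is not decided here.

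**Question 1.9.** Which of the $8$-dimensional manifolds of Eells and Kuiper [EK], other than those homeomorphic to $\mathbb{HP}^2$, are Wecken targets?

**Remark 1.10.** The proofs rest on condition 1.5 (iii), which trades bordisms for homotopies. The point is that homotopies can be carried out one after another. Realizing a bordism by a homotopy goes back to Hatcher and Quinn [HQ] in the stable range. The description of intersection and coincidence obstructions by fibrewise suspensions, which underlies sections 4 to 6, is due to Klein and Williams [KW] and to Crabb [C]. Proposition 5.7 is related to the theorem of Halperin and Lemaire [HL] on top cells of rational Poincaré complexes, which we do not use.

**Conventions and Notations.** We write $I=[0,1]$ and $\tilde C_2(N)=N\times N\setminus\Delta$. The reverse of a path or homotopy $H$ is $\bar H$. Finite complexes are connected. A homotopy $H$ starting at $f$ is viewed as a pair of maps on $M\times I$, and its classes are identified with those of $f$.

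## 2. Looseness obstructions

In this section we express the vanishing of $\omega^\#_S$ in terms of homotopies and deduce the first three equivalences of theorem 1.5.

**Definition 2.1.** Let $K$ be a compact metric space. A closed set $C\subset K\times I$ is *broken* if no connected subset of $C$ meets both $K\times\{0\}$ and $K\times\{1\}$. A homotopy $H$ starting at $f$ *breaks* a set $S$ of classes if $C_S(H)$ is broken.

In a compact metric space, two closed sets which are not joined by a connected set are separated by an open and closed set. By Urysohn's lemma, $C$ is therefore broken precisely if there is a function $\tau\colon K\times I\to I$ with
$$\tau=0\text{ on }K\times\{0\},\qquad\tau=1\text{ on }K\times\{1\},\qquad\tau(C)\subset\{0,1\}.\tag{2.2}$$
We may take $\tau$ locally constant near $C$. If $H$ breaks $S$, so does every concatenation which contains $H$, the classes being transported along the way: extend $\tau$ by $0$ and by $1$.

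**Proposition 2.3.** *We have $\omega_S^\#(f)=0$ if and only if some homotopy starting at $f$ breaks $S$.*

*Proof.* Both conditions are homotopy invariant, so let $f$ be transverse to $\Delta$.

Suppose that $H$ breaks $S$. A small perturbation relative to $M\times\{0\}$ makes $H$ transverse to $\Delta$ and preserves (2.2), since $\tau$ is locally constant near $C_S(H)$. The part of $C_S(H)$ on which $\tau=0$ is then an embedded nullbordism of $C_S(f)$. It carries the required data, as $H$ is homotopic to the stationary homotopy relative to $M\times\{0\}$.

Conversely, let $W\subset M\times[0,1)$ be a nullbordism. We may assume that $W$ and its data are products near $M\times\{0\}$. Put $F_i=f_i\circ\mathrm{pr}\colon M\times I\to N$ and choose a Riemannian metric on $N$.

The normal data yield a section $s$ of $F_1^*TN$ over a thin closed tubular neighbourhood $V$ of $W$, vanishing exactly on $W$. Near $C_S(f)\times\{0\}$ the section $\exp_{f_1}^{-1}f_2$ has the same zeros as $s$ and, with the appropriate sign of $s$, the same derivative along them. After shrinking $V$ and interpolating linearly, we may assume that the two sections agree on $V\cap(M\times\{0\})$.

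Define $H_2$ to be $\exp_{F_1}s$ on $V$ and $f_2$ on $M\times\{0\}$. The lifting of $W$ to $E(f)$ is a homotopy from $H_2$ to $F_2$ on $W\cup(M\times\{0\})$, stationary on $M\times\{0\}$. This set is a deformation retract of $V\cup(M\times\{0\})$. By homotopy extension, $H_2$ extends to $M\times I$.

For $H=(F_1,H_2)$, the set $W$ is open and closed in $C(H)$. It contains $C_S(f)\times\{0\}$ and misses $M\times\{1\}$. Hence $H$ breaks $S$. ∎

In particular $\mathrm N^\#$ depends only on the topology of $N$, not on its smooth structure.

**Proposition 2.4.** *Some homotopy starting at $f$ breaks the set of all inessential classes.*

*Proof.* Since $C(f)$ is compact, it meets only finitely many inessential classes $A_1,\dots,A_r$. Choose $H^i$ breaking $A_i$, and form the concatenation
$$H=H^1\bar H^1H^2\bar H^2\cdots H^r\bar H^r .$$
Each $H^i\bar H^i$ returns every class to itself. So $H$ breaks every $A_i$.

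A connected subset of $C(H)$ lies in a single class. If that class is inessential and the subset meets $M\times\{0\}$, the class is one of the $A_i$. The subset then misses $M\times\{1\}$. ∎

*Proof of theorem 1.5.* Proposition 2.4 shows that (i) implies (iii). Proposition 2.3 shows that (iii) implies (ii), and (ii) clearly implies (i). The equivalence with (iv) is a case of theorem 1.4, which is proved next. ∎

## 3. Nielsen numbers

Here we prove theorem 1.4. We first need to join the components of a class. For $n\ge3$ this is the principle behind the Reidemeister bound in [K2], 1.2.

**Lemma 3.1.** *Let $n\geq3$, or let $N$ be $S^2$ or $\mathbb{RP}^2$. Then $\mathrm{MCC}(f)$ is at most the number of classes $A$ with $C_A(f)\ne\emptyset$.*

*Proof.* A small perturbation makes $f$ transverse to $\Delta$ without occupying new classes. Let $U$ be a tubular neighbourhood of $\Delta$.

The kernel of $\pi_1(\tilde C_2(N))\to\pi_1(N\times N)$ comes from $\pi_1(U\setminus\Delta)$. Indeed, it is trivial for $n\ge3$ and for $S^2$. For $\mathbb{RP}^2$ it is the fundamental group of
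$$\{(x,y)\in S^2\times S^2\mid x\ne\pm y\}\simeq SO(3),$$
which is generated by a meridian of $\Delta$.

Join the components of each $C_A(f)$, in the pattern of a tree, by arcs $\gamma$ such that $f\gamma$ is homotopic to a path in $\Delta$ relative to its ends. We may assume that these arcs are embedded, with interiors disjoint from each other and from $C(f)$. This holds by general position if $m\geq3$. If $m=2$, one pushes crossings off the ends of the arcs.

By the statement about the kernel, the middle part of each $f\gamma$ can be deformed into $U\setminus\Delta$ within $\tilde C_2(N)$. Extend these deformations to $M$, with support in $M\setminus C(f)$ and without creating coincidences. Now $f$ maps the arcs into $U$. Multiply the normal coordinate of $f$ by a function $M\to I$ which vanishes exactly on the arcs and equals $1$ outside a small neighbourhood of them. The new coincidence set is the union of $C(f)$ and the arcs. ∎

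*Proof of theorem 1.4.* Let $\hat f'$ be homotopic to $\hat f$, and pull the homotopy back to $M\times\mathbb R$. The $N$-coordinates give a map
$$g\colon M\times\mathbb R\to N\times N$$
with a homotopy to $f\circ\mathrm{pr}$. The difference of the circle coordinates lifts to a function $\alpha\colon M\times\mathbb R\to\mathbb R$ with $\alpha(x,t+1)=\alpha(x,t)+1$. Then
$$C(\hat f')\cong C(g)\cap\alpha^{-1}(0).\tag{3.2}$$
A path in $S^1$ between the two circle coordinates selects a lifting from $M\times S^1$ to $M\times\mathbb R$. Hence $E(\hat f')\simeq E(g)\simeq E(f)$, and the decomposition of (3.2) into classes is given by the sets $C_A(g)$, $A\in\pi_0E(f)$.

Suppose that $C_A(g)$ misses $\alpha^{-1}(0)$. For large $T$ we have $\alpha<0$ on $M\times\{-T\}$ and $\alpha>0$ on $M\times\{T\}$. So the restriction of $g$ to $M\times[-T,T]$ breaks $A$, and $A$ is inessential by proposition 2.3. Thus every essential class contributes to (3.2), and $\mathrm{MCC}(\hat f)\geq\mathrm N^\#(f)$.

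For the opposite inequality, let $H$ break the set $S$ of inessential classes (proposition 2.4). Put $g=H\bar H$ and choose $\tau$ as in (2.2) for $C_S(g)$. The maps $g$ and $\tau-\frac12$ descend to maps
$$M\times S^1\to N\times N\qquad\text{and}\qquad M\times S^1\to S^1 .$$
These are homotopic to $f\circ\mathrm{pr}$ and to the projection, respectively. So the pair $\big((g_1,\tau-\frac12),(g_2,0)\big)$ is homotopic to $\hat f$. Its coincidences are the points of $C(g)$ with $\tau=\frac12$, and none of them lies in $C_S(g)$. Lemma 3.1, applied to the target $N\times S^1$, gives $\mathrm{MCC}(\hat f)\le\mathrm N^\#(f)$. ∎

## 4. Spheres and projective planes

This section proves theorem 1.6 (a). Given a map $f\colon K\to B$, call a closed set $D\subset B$ *breakable for $f$* if $H^{-1}(D)$ is broken for some homotopy $H$ starting at $f$. By theorem 1.5, $\mathrm N^\#(f)=0$ means that $\Delta$ is breakable for $f$.

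**Lemma 4.1.** *Let $D$ be breakable for $f$. If two maps $u_0,u_1\colon B\to Z$ are homotopic on $B\setminus D$, then $u_0f\simeq u_1f$.*

*Proof.* Let $h$ be the homotopy on $B\setminus D$, and put $h(b,i)=u_i(b)$ for $b\in D$ and $i=0,1$. Choose $\tau$ as in (2.2), locally constant near $H^{-1}(D)$. Then $h(H,\tau)$ is a homotopy from $u_0f$ to $u_1H(-,1)$, and the latter is homotopic to $u_1f$. ∎

**Proposition 4.2.** *Let $N$ be $S^n$, $\mathbb{RP}^2$, $\mathbb{CP}^2$ or $\mathbb{HP}^2$. If $\mathrm N^\#(f)=0$, then $f$ is loose.*

*Proof.* For $N=S^n$, the maps $(x,y)\mapsto x$ and $(x,y)\mapsto-y$ are homotopic off $\Delta$. By lemma 4.1, $f_1\simeq-f_2$, so $f$ is loose.

Let $N=\mathbb KP^2$ and $B=N\times N$. Let $L_1,L_2\subset\mathbb K^3$ be the two tautological line bundles over $B$. As real vector bundles,
$$\mathrm{Hom}_{\mathbb K}(L_1,\mathbb K^3)=W\oplus\lambda,\qquad W=\mathrm{Hom}_{\mathbb K}(L_1,L_2^\perp),\qquad\lambda=\mathrm{Hom}_{\mathbb K}(L_1,L_2),$$
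and $W$ has rank $n$. The inclusion of $L_1$ is a nowhere zero section $s$ of $W\oplus\lambda$. Its $W$-component vanishes exactly on $\Delta$. Over $\tilde C_2(N)$ we normalize this component to a unit section $w$.

*Claim: the bundle $w^\perp\subset W$ over $\tilde C_2(N)$ extends to a vector bundle $\xi$ over $B$.*

For $\mathbb K=\mathbb R$ take $\xi=\Lambda^2W$. For $\mathbb K=\mathbb C$ the bundle $W$ is oriented, and we take $\xi=\Lambda^2_+W$. In both cases contraction with $w$ identifies $\xi$ with $w^\perp$.

Let $\mathbb K=\mathbb H$. The structure group $Sp(1)\times Sp(2)$ of $W$ lifts to $Spin(8)$. The weights of $W$ are $\pm(x\pm y_1)$ and $\pm(x\pm y_2)$. Hence one of the two half-spin representations has the weight
$$\tfrac12\big[(x+y_1)+(x-y_1)-(x+y_2)-(x-y_2)\big]=0 .$$
The associated real $8$-plane bundle, say $S^+$, has zero Euler class, because $H^8(B;\mathbb Z)$ is torsion free.

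Fix $b\in\Delta$. The space $B\setminus\{b\}$ is homotopy equivalent to a complex with cells in dimensions $0,4,8,12$, and $\pi_{11}(S^7)=0$. So $S^+$ has a unit section $\sigma$ over $B\setminus\{b\}$. Over $\tilde C_2(N)$, Clifford multiplication gives isometries
$$W\to S^-,\ v\mapsto v\sigma,\qquad\qquad S^+\to S^-,\ \psi\mapsto w\psi .$$
They send $w$ and $\sigma$ to the same spinor. Thus $w^\perp\cong\sigma^\perp$.

On a small sphere around $b$, the bundle $\sigma^\perp\oplus\mathbb R$ is trivial. Since $SO(8)\to S^7$ has a section, $\pi_{14}(SO(7))\to\pi_{14}(SO(8))$ is injective. So $\sigma^\perp$ is trivial on that sphere and extends over $B$. This proves the claim.

Now let $Z$ be the classifying space for triples consisting of vector bundles of the ranks of $W$ and $\lambda$ and a nowhere zero section of their sum. Consider over $B$ the two triples
$$(W,\lambda,s)\qquad\text{and}\qquad(\xi\oplus\mathbb R,\lambda,e),$$
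where $e$ is the unit vector of $\mathbb R$. Over $\tilde C_2(N)$ the section $s$ is homotopic to $w$. By the claim, the two classifying maps are therefore homotopic there.

By lemma 4.1 they become homotopic after composition with $f$. Hence $f^*s$ is homotopic, through nowhere zero sections, to a section of $f^*W$. These sections are injections $f^*L_1\to\mathbb K^3$. Their images deform $f_1$ to a map which is everywhere orthogonal to $f_2$. ∎

*Proof of theorem 1.6 (a).* Both $\mathrm{MCC}$ and $\mathrm N^\#$ are topological invariants, so we may take $N$ to be the standard manifold. If there is only one class, or if all classes are essential, or if none is, then lemma 3.1 and proposition 4.2 give the result.

The remaining case is $N=\mathbb{RP}^2$ with two classes, exactly one of them essential. Then $f_1$ and $f_2$ agree on fundamental groups, so $f$ lifts to $B'=(S^2\times S^2)/\pm1$. The two classes are the preimages of $\Delta_\pm=\{x=\pm y\}$. We may assume that $\Delta_+$ is breakable. Off $\Delta_+$, the two projections $B'\to\mathbb{RP}^2$ are homotopic: move $x$ to $-y$ along the shortest arc. By lemma 4.1, $f_1\simeq f_2$. As $M$ is connected, $\mathrm{MCC}(f)\le1$. ∎

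## 5. Roots

We begin the proof of theorem 1.6 (b) with pairs whose second map is constant. From now on $N$ is closed. Fix $y_0\in N$ and put $N_0=N\setminus\{y_0\}$.

**Lemma 5.1.** *Assume the hypothesis of 1.6 (b). Let $K$ be a finite complex and let $\Delta$ be breakable for $f\colon K\to N\times N$. Then $f_1$ can be deformed away from $f_2$, keeping $f_2$ fixed.*

*Proof.* The double of a regular neighbourhood of $K$ in a Euclidean space is a closed manifold which retracts onto $K$. The composite of $f$ with the retraction has $\mathrm N^\#=0$, so it is loose. Hence $f$ is loose. One map can be kept fixed because $(N\times N,\tilde C_2(N))\to N$ is a bundle pair [Br]. ∎

In particular $N$ then has the following property.

**(R)** *Every map from a finite complex to $N$ for which $\{y_0\}$ is breakable can be deformed into $N_0$.*

**Lemma 5.2.** *Property* (R) *passes to finite connected covering spaces.*

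*Proof.* Suppose that one point of the covering space is breakable for a map $\tilde f$. Composing with isotopies shows that every point is breakable. Concatenating as in proposition 2.4, we break the whole fibre over $y_0$ at once. Now apply (R) to the projection of $\tilde f$ and lift the deformation. ∎

Let $F$ be the homotopy fibre of $N_0\subset N$. The loop space $\Omega N$ acts on $F$, and a small sphere around $y_0$ gives a map $\iota\colon S^{n-1}\to F$. Decompose the contractible path space of $N$ according to whether the endpoint lies near $y_0$. The Mayer–Vietoris sequence shows that, with any coefficients,
$$H_i(\Omega N)\to\tilde H_{i+n-1}(F),\qquad x\mapsto x\iota,\tag{5.3}$$
is an isomorphism.

**Lemma 5.4.** *Assume* (R). *Let finitely many pairs of based maps $u\colon X\to F$, $v\colon X'\to F$ from finite complexes be given. Then there is a selfmap of $N_0$ over $N$, up to homotopy, with the following property. If $\rho\colon F\to F$ is the induced map, then for each pair the map $(\rho u,\rho v)\colon X\vee X'\to F$ extends to $X\times X'$.*

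*Proof.* Let $Y=(N\times\{0,1\})\cup(N_0\times I)\subset N\times I$. Let $\mathcal P$ be the space of paths in $Y$ from $N\times\{0\}$ to $N\times\{1\}$, fibred over $N$ by the initial point. A map from $K$ to $\mathcal P$ consists of a homotopy $H$ and a function $\tau$ as in (2.2) for $H^{-1}(y_0)$. So its projection to $N$ has $\{y_0\}$ breakable.

The vertical paths define a map $N_0\to\mathcal P$ over $N$. The fibre of $\mathcal P$ is the homotopy fibre of the inclusion $N\times\{1\}\subset Y$. This inclusion is a section of $Y\to N$, so that fibre is weakly equivalent to a loop space. Hence each map $X\vee X'\to F$, followed by the map to the fibre of $\mathcal P$, extends over $X\times X'$.

Attach these products to a compact model of $N_0$. We obtain a finite complex $K$ with a map to $\mathcal P$, and each product lifts to the homotopy fibre of $K\to N$. By (R), the map $K\to N$ deforms into $N_0$. Passing to homotopy fibres over $N$ gives the assertion. ∎

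The map $\rho$ commutes with the action of $\Omega N$ up to homotopy. Let $\tilde N$ be the oriented universal cover and $\Lambda\subset\tilde N$ the fibre over $y_0$. The group $\tilde H_{n-1}(F)\cong H_n(\tilde N,\tilde N\setminus\Lambda)$ is free on the small spheres $\iota_y$ around the points $y\in\Lambda$. The group $\pi_1(N)$ permutes these transitively, up to sign. Write
$$\rho_*\iota=z=\sum z_y\iota_y .$$
The selfmap of $(N,N_0)$ given by lemma 5.4 is homotopic to the identity on $N$. So it preserves the mod $2$ fundamental class of $N$ and, if $\tilde N$ is compact, the fundamental class $\sum\iota_y$ of $\tilde N$. Therefore
$$z\neq0,\qquad\text{and}\qquad\sum z_y=1\ \text{ if }\pi_1(N)\text{ is finite.}\tag{5.5}$$

**Proposition 5.6.** *If $N$ has property* (R), *then $\pi_1(N)$ is finite, and it is trivial when $n$ is odd.*

*Proof.* Let $u,v\in H_{n-1}(F)$ be represented by the two axes of a map $S^{n-1}\times S^{n-1}\to F$. If $c,c'\in H^{n-1}(F)$ have zero cup product, then
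$$c(u)c'(v)+(-1)^{n-1}c(v)c'(u)=0 .\tag{$*$}$$
Apply lemma 5.4 to the pairs $(\iota,g\iota)$, where $g$ runs through a finite generating set of $\pi_1(N)$ containing $1$. Then $(*)$ holds for $u=z$ and $v=gz$.

Suppose that $\pi_1(N)$ is infinite. Distinct points $y,y'\in\Lambda$ can be joined to infinity in $\tilde N$ by disjoint proper rays. The dual classes in $H^{n-1}(\tilde N\setminus\{y,y'\})$ have zero products and zero squares. Pulled back to $F$, they read off the coefficients of $\iota_y$ and $\iota_{y'}$.

If $n$ is odd, $(*)$ gives $2z_y^2=0$ for all $y$, contradicting (5.5). If $n$ is even, $(*)$ says that $z$ and $gz$ are proportional. Then the finite nonempty support of $z$ is invariant under $\pi_1(N)$, which is impossible.

Now let $\pi_1(N)$ be finite and $n$ odd. The class dual to an arc from $y$ to $y'$ has zero square, so $(*)$ gives $z_y=z_{y'}$. By (5.5), $\Lambda$ is a single point. ∎

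**Proposition 5.7.** *Let $N$ be simply connected and have property* (R). *Then either $N$ is a homotopy sphere, or*
$$H^*(N;\mathbb Z)=\mathbb Z[t]/(t^{r+1})\qquad\text{with}\qquad(\deg t,r)=(2,2),\ (2,4)\text{ or }(4,2).$$

*Proof.* By (5.3) and (5.5), every $\rho$ in lemma 5.4 induces the identity on homology.

Let $k$ be a field over which $N$ is not a homology sphere. Let $a$ be the least positive degree with $H_a(N;k)\ne0$, so that $2\le a\le n/2$. Write $A$ for the Hopf algebra $H_*(\Omega N;k)$. Its lowest nonzero positive degree is $a-1$. Let $\partial\colon A\to H_*(F;k)$ be given by the action on the class $[*]$ of a point.

*Step 1. If $\partial x=y\iota$ with $\deg x>0$, then $yA_i=0$ for $0<i<n-1$.*

The space $F$ is also the homotopy fibre of $\tilde C_2(N)\subset N\times N$. Thus $A\otimes A$ acts on $H_*(F;k)$, the first factor acting as before. Over the diagonal, the unit tangent bundle maps into $\tilde C_2(N)$, and the induced map of fibres is $\iota$. So the diagonal action of an element of positive degree on $\iota$ factors through the homology of $S^{n-1}$, and hence vanishes. It follows that
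$$(1\otimes b)\iota=\chi(b)\iota\qquad\text{for all }b\in A,$$
where $\chi$ is the antipode.

If $0<\deg b<n-1$, then $(1\otimes b)[*]=0$ for degree reasons. The two actions commute, so
$$0=(1\otimes b)\,\partial x=\pm\, y\chi(b)\,\iota .$$
Now use (5.3) and the bijectivity of $\chi$.

*Step 2. There is such a $y\neq0$ of degree $a-1$.*

Choose $0\ne b\in A_{a-1}$. The class $b\iota$ comes from a finite $(n-2)$-connected complex $X'$. There it is represented by a primitive class, since its degree is less than $2n-2$. By lemma 5.4 we obtain a map $S^{n-1}\times X'\to F$. It yields a homology class whose reduced coproduct is
$$\iota\otimes b\iota\pm b\iota\otimes\iota\ne0 .$$
By (5.3) this class has the form $x\iota$. Computing in $\Omega N\times S^{n-1}$, we find that its coproduct is
$$\sum\big(\pm\,x'\iota\otimes\partial x''\pm\partial x'\otimes x''\iota\big),$$
where $\sum x'\otimes x''$ is the coproduct of $x$. Hence $\partial$ is nonzero in degree $n-1$ or in degree $n+a-2$. This gives $y\ne0$ of degree $0$ or $a-1$. Degree $0$ is excluded by step 1, because $A_{a-1}\neq0$.

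*Step 3. The cohomology ring.*

The element $y$ is primitive. Let $b\in A_i$ with $a-1\le i<n-1$, so that $yb=0$. Consider the component of the coproduct of $yb$ in $A_{a-1}\otimes A_i$. For $i>a-1$ it equals $y\otimes b$, by step 1, and hence $b=0$. For $i=a-1$ it equals $y\otimes b\pm b\otimes y$, and hence $b\in ky$. Thus $\Omega N$ has the $k$-homology of $S^{a-1}$ in degrees below $n-1$.

Let $t$ generate $H^a(N;k)$. The Serre spectral sequence of the path fibration shows that multiplication by $t$, from $H^i(N;k)$ to $H^{i+a}(N;k)$, is bijective for $i+a<n$ and injective for $i+a=n$. By Poincaré duality,
$$H^*(N;k)=k[t]/(t^{r+1}),\qquad n=ra,\quad r\ge2 .$$
The same spectral sequence now gives $A_{n-1}=0$: the transgression of a class of that degree would have to hit $t^r$, which is already killed.

The degree $a$ is even. In characteristic $2$ this follows from the relation $Sq^a=Sq^1Sq^{a-1}$ for odd $a$; otherwise it follows from graded commutativity.

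If $N$ is not a homotopy sphere, some field $k$ as above exists. Then $N$ has Euler characteristic $r+1\geq3$, so the argument applies to every field. Consequently $H^*(N;\mathbb Z)$ is torsion free and equals $\mathbb Z[t]/(t^{r+1})$.

*Step 4. The dimension.*

Lemma 5.4 gives a map $S^{n-1}\times S^{n-1}\to F$ which represents the homology class $\iota$ on both axes. Let $h\colon S^{2n-1}\to\Sigma F$ be its Hopf construction. In the mod $2$ cohomology of the mapping cone of $h$, the square of the $n$-dimensional generator is the class of the attached cell. This is the usual computation of the Hopf invariant from the bidegree ([SE], ch. I, §5). That class is nonzero, since $A_{n-1}=0$ gives $H^{2n-1}(\Sigma F;\mathbb F_2)=0$.

The natural map $\Sigma F\to N\cup CN_0\simeq S^n$ has degree $\pm1$ on $\Sigma\iota$. Its composite with $h$ therefore has odd Hopf invariant. By Adams' theorem [A], $n$ is $2$, $4$ or $8$. Since $n=ra$ with $r\ge2$ and $a$ even, only the listed cases remain. ∎

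## 6. Selfcoincidences

Pairs of the form $(f,f)$ exclude the last unwanted candidates.

**Proposition 6.1.** *Let $(G,j)$ be $(\mathbb Z/2,1)$ or $(S^1,2)$, and let $\hat N\to N$ be a principal $G$-bundle whose total space is a homotopy sphere. Assume that $n$ is even, that $n>2j$, that $N$ has nonzero Euler characteristic, and that $w_j(N)$ is nonzero on some map $S^j\to N$. Then the hypothesis of 1.6 (b) fails for $N$.*

*Proof.* Suppose that it holds. Let $ST(N)$ be the unit tangent bundle.

First, if $f\colon K\to N$ can be deformed away from itself, then $f$ lifts to $ST(N)$. To see this, consider the bundle
$$\mathcal S=\{(p,q)\in\hat N\times\hat N\mid q\notin Gp\}/G\ \longrightarrow\ N,\qquad[p,q]\mapsto Gp .$$
Covering the deformation in $\hat N$ gives a section of $f^*\mathcal S$. The fibre of $\mathcal S$ is the complement of an orbit in $\hat N$. It is simply connected, and by Alexander duality the inclusion of a normal sphere of the orbit is a homotopy equivalence. So $\mathcal S$ is fibre homotopy equivalent to $ST(N)$.

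Let $\mathcal Q\to N$ be the bundle of paths from the north pole to the south pole in the fibres of the sphere bundle $S(TN\oplus\mathbb R)$. Consider a map from a finite complex $K$ to $\mathcal Q$, covering $f$, and write the paths as $(v_t,s_t)$. For small $\varepsilon$, the homotopy $(f,\exp_f\varepsilon v_t)$ has coincidences only where $s_t=\pm1$. So it breaks $\Delta$. By lemma 5.1 and the preceding paragraph, $f$ lifts to $ST(N)$.

For a unit tangent vector $v$, let $\gamma_v\in\mathcal Q$ be the meridian through $v$. Let $T\to S^j$ be the pullback of $ST(N)$ by a map on which $w_j(N)\ne0$. Since $j<n$, it has a section $\sigma$. Form a finite complex $K$ mapping to $\mathcal Q$ out of the following pieces:

- $ST(N)$, mapped by $v\mapsto\gamma_v$;
- $T\times_{S^j}T$, mapped by $(v,w)\mapsto\gamma_v\bar\gamma_\sigma\gamma_w$;
- two cylinders, carrying the homotopies $\gamma_v\bar\gamma_\sigma\gamma_\sigma\simeq\gamma_v\simeq\gamma_\sigma\bar\gamma_\sigma\gamma_v$.

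Lift $K\to N$ to $ST(N)$. On the first piece the lifting is a fibrewise selfmap of $ST(N)$, say of degree $d$. The twisted Euler class $e\in H^n(N;\mathbb Z^{w})\cong\mathbb Z$ is nonzero and satisfies $de=e$. So $d=1$. On the second piece we therefore obtain a fibrewise multiplication $T\times_{S^j}T\to T$ of bidegree $(1,1)$.

Let $P$ be the fibrewise mapping cone of its Hopf construction. It contains $S^j$ as the north pole section. The mod $2$ cohomology of $(P,S^j)$ has a basis
$$U,\quad w_jU,\quad U^2,\quad w_jU^2$$
in degrees $n$, $n+j$, $2n$, $2n+j$. Here $U$ restricts to the Thom class of the pullback of $TN$, and $U^2$ is nonzero on each fibre because the Hopf invariant is odd. Hence
$$Sq^nSq^jU=Sq^n(w_jU)=w_jU^2\neq0 .$$
Since $n>2j$, we have the Adem relation
$$Sq^{2j}Sq^{n-j}=Sq^nSq^j+\sum_{c=0}^{j-1}\binom{n-j-c-1}{2j-2c}Sq^{n+j-c}Sq^c .$$
The left side kills $U$, as there is no cohomology in degree $2n-j$. The term with $c=0$ kills $U$ by instability. The terms with $0<c<j$ do so because $Sq^cU=0$. This is a contradiction. ∎

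The three projective planes of theorem 1.6 (a) lie on the boundary $n=2j$ of this argument, with $j=1,2,4$.

*Proof of theorem 1.6 (b).* By lemma 5.1, $N$ has property (R). By proposition 5.6, $\pi_1(N)$ is finite. This settles the case $n=2$, so let $n\geq3$.

Suppose that $\pi_1(N)\ne1$. Then $n$ is even, and by lemma 5.2 proposition 5.7 applies to $\tilde N$. In its three exceptional cases $r$ is even. Every selfmap then has odd Lefschetz number $1+d+\dots+d^r$, so no nontrivial covering transformation exists. Hence $\tilde N$ is a homotopy sphere. It follows that $\pi_1(N)=\mathbb Z/2$ and that $N$ is nonorientable with Euler characteristic $1$. This contradicts proposition 6.1 with $j=1$.

So $N$ is simply connected, and proposition 5.7 applies to $N$ itself. In the case $(2,4)$, the circle bundle with Euler class $t$ has a homotopy sphere as total space. Moreover $Sq^2t^3=t^4$, so $w_2(N)\neq0$ by Wu's formula. This contradicts proposition 6.1 with $j=2$.

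In the case $(2,2)$, the smooth manifold $N$ is homeomorphic to $\mathbb{CP}^2$ by Freedman's classification [F]. A homotopy sphere is homeomorphic to $S^n$ by the topological Poincaré conjecture. The only remaining case is $(4,2)$. ∎

Corollary 1.7 and example 1.8 follow at once. For the projective line $\mathbb{RP}^1=S^1$, which our convention $n\ge2$ excludes, see [K1].
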